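\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\z}{\mathfrak z}
\newcommand{\V}{\mathcal V}
\newcommand{\be}{\mathbf e}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}
\title{Infinite dimensional homogeneous cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent Abstract. Vinberg's structure theorem describes all finite dimensional homogeneous cones by generalised matrices. We extend it to every Banach space not containing $c_0$, and so to every reflexive space, for cones on which the Lie algebra of the automorphism group is transitive. Such a cone consists of positive block operator matrices of finite size, and the space must be isomorphic to a Hilbert space. Transitivity of the group alone does not suffice, even in Hilbert space, but we prove that it does for self-dual cones.

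\section{Introduction}

The finite dimensional theory of homogeneous convex cones rests on two theorems. The first, due to Koecher and Vinberg \cite{k,v}, identifies the self-dual ones with the cones of formally real Jordan algebras. The second, due to Vinberg \cite{v}, drops self-duality and describes all homogeneous cones. It is basic to the theory of homogeneous Siegel domains. In the form given by Ishi \cite{ishi} (see also \cite{chua}), it says that a homogeneous cone is the set of positive definite elements in a space of block matrices obeying three multiplication rules.

The first theorem has several infinite dimensional versions. Chu \cite{chu} matched the symmetric cones in Hilbert spaces with the unital JH-algebras. Self-dual cones without interior were treated through facial homogeneity in \cite{con,bi}. In Banach spaces, the cones of JB-algebras have been characterised by Finsler symmetries \cite{chu2} and by gauge-reversing maps, first for reflexive spaces \cite{lrw} and then in general \cite{rt}. All these results assume self-duality or a symmetry, and all lead to Jordan algebras. As far as we know, the second theorem has not been extended, even to Hilbert spaces.

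Our aim is to extend it. Let $\Omega$ be the open cone of a complete order-unit space $(V,u)$ and let $\g$ be the Lie algebra of its automorphism group. We call $\Omega$ \emph{Lie homogeneous} if $\g u=V$. In finite dimensions this is the same as homogeneity. We show in Theorem \ref{main} that, if $V$ contains no copy of $c_0$, then the Lie homogeneous cones in $V$ are exactly the cones of operator matrices defined below. No inner product, duality or symmetry is assumed: the Hilbert space structure is part of the conclusion.

Neither hypothesis can be omitted. The cone of $C[0,1]$ is Lie homogeneous, and Example \ref{ex} gives a homogeneous cone in a nonseparable Hilbert space which is not. The example also bears on \cite{chu}, where the equality $\g u=V$ is inferred from transitivity alone at the end of Section 2. We prove in Theorem \ref{sym} that this equality does hold for symmetric cones. Thus that step is justified, and the cones of \cite{chu} all fall under our theorem.

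Vinberg's proof uses algebraic groups, Lie's theorem and the trace, none of which is available here. We replace them by a finiteness theorem for the rank and by ultraproducts along flats, a form of Benz\'ecri's rescaling \cite{ben}. The main work, in Section 4, is to produce a diagonalisable derivation with generic eigenvalues. The passage from its root spaces to matrices follows the pattern of \cite{v,ishi}.

We now define the model cones, using Ishi's conditions. All spaces are real. Let $H=H_1\oplus\cdots\oplus H_r$ be a sum of nonzero Hilbert spaces, with coordinate projections $P_i$. Suppose that closed subspaces $\V_{ij}\subset L(H_j,H_i)$, $i<j$, satisfy
\begin{itemize}
\item[(V1)] $\V_{ij}\V_{jk}\subset\V_{ik}$ for $i<j<k$;
\item[(V2)] $\V_{ik}\V_{jk}^*\subset\V_{ij}$ for $i<j<k$;
\item[(V3)] $AA^*\in\R P_i$ for $A\in\V_{ij}$.
\end{itemize}
Put
\[
\mathcal T=\bigoplus_i\R P_i\oplus\bigoplus_{i<j}\V_{ij}\subset L(H),\qquad \V=\{T+T^*:T\in\mathcal T\}.
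\]
The set $\Omega_\V$ of positive invertible operators in $\V$ will be called a \emph{Vinberg cone}. By (V3), each $\V_{ij}$ is a Hilbert space in the operator norm, so $\V$ is isomorphic to a Hilbert space.

\section{Homogeneous cones}

Let $V\neq0$ be a complete Archimedean order-unit space with unit $u$, and let $\Omega$ be the interior of $V_+$. For $x\in\Omega$ we write $\|\cdot\|_x$ for the order-unit norm at $x$ and for the associated operator norm, and we put $\|\cdot\|=\|\cdot\|_u$. A positive operator $T$ has $\|T\|_x=\|Tx\|_x$. The linear automorphisms of $\Omega$ form a Banach Lie group $G(\Omega)$, in a topology possibly finer than the norm topology \cite[7.8]{up}. Its Lie algebra is the closed subalgebra
\[
\g=\{X\in L(V):e^{sX}\in G(\Omega)\text{ for all }s\in\R\},
\]
whose elements are called \emph{derivations}.

\begin{lemma}\label{trans}
If $\h$ is a closed subspace of $\g$ with $\h u=V$, then the group generated by $\exp\h$ is transitive on $\Omega$.
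\end{lemma}
\begin{proof}
The map $X\in\h\mapsto e^Xu$ has surjective derivative at $0$. By Graves' theorem \cite{gr}, the orbit of $u$ contains a ball $\{y:\|y-u\|<\delta\}$. It then contains $\{y:\|y-x\|_x<\delta\}$ for each of its points $x$. Hence it is open and closed in $\Omega$.
\end{proof}

Lie homogeneity means precisely that $\Omega$ is a homogeneous space of the Lie group $G(\Omega)$, with open orbit map. One direction has just been shown. Conversely, if the orbit map is open, then for each $\varepsilon>0$ every small $v$ is of the form $e^Xu-u$ with $\|X\|<\varepsilon$. For small $\varepsilon$, the vector $Xu=X(e^X-I)^{-1}v$ lies within $\|v\|/2$ of $v$, and successive approximation gives $\g u=V$.

\emph{Until the end of Section 4, $\Omega$ is Lie homogeneous and $V$ does not contain $c_0$.} By the open mapping theorem and Lemma \ref{trans}, there is $C\geq1$ such that, for all $x\in\Omega$ and $v\in V$, some $X\in\g$ satisfies $Xx=v$ and $\|X\|_x\leq C\|v\|_x$.

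\begin{lemma}\label{normal}
If $S\in L(V)$ and $[S,\g]\subset\g$, then $S\in\g$.
\end{lemma}
\begin{proof}
The operator $e^{sS}$ normalises the group $G_0$ generated by $\exp\g$. For small $s$, we get $e^{sS}\Omega=e^{sS}G_0u=G_0e^{sS}u=\Omega$.
\end{proof}

For $x\in V_+$, define
\[
\theta_n(x)=\sup\Big\{\min_{i\leq n}\|d_i\|:\ d_i\geq0,\ \sum_{i=1}^nd_i\leq x\Big\},\qquad\theta(x)=\inf_n\theta_n(x).
\]
These functions are monotone and positively homogeneous, and $\theta_n$ decreases with $n$. The nested subsets in the next proof are suggested by Wells' argument on $c_0$ \cite{w}.

\begin{proposition}\label{rank}
There is a largest integer $r$ with $\theta_r(u)=1$.
\end{proposition}
\begin{proof}
Let $x\in\Omega$ with $x\leq u$. Let $b_1,\dots,b_L\geq0$ with $\sum b_l\leq x$, and let $0<\delta\leq1/2$. We first show that, for some $l$,
\begin{equation}\label{step}
\theta(x-\delta b_l)\geq\theta(x)-C\delta L^{-1/2}-3e^C\delta^2.
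\end{equation}
For $\varepsilon\in\{\pm1\}^L$, choose $X^\varepsilon\in\g$ with $X^\varepsilon x=\sum\varepsilon_lb_l$ and $\|X^\varepsilon\|_x\leq C$. Let $X_l$ be the average of $\varepsilon_lX^\varepsilon$ over $\varepsilon$, and put $g_l=e^{-\delta X_l}$. Then $X_lx=b_l$ and $\|g_l-I+\delta X_l\|_x\leq e^C\delta^2$. It follows that $g_lx\leq(1+2e^C\delta^2)(x-\delta b_l)$, so
\[
\theta(g_lx)\leq\theta(x-\delta b_l)+2e^C\delta^2.
\]
Given $0\leq d\leq x$, take a state $\sigma$ with $\sigma(d)=\|d\|$. We have $|\sigma(Td)|\leq\|T\|_x$ for every operator $T$, so Bessel's inequality gives $\sum_l\sigma(X_ld)^2\leq C^2$. Hence
\[
\|g_ld\|\geq\|d\|-C\delta L^{-1/2}-e^C\delta^2
\]
for some $l$. Among $nL$ such vectors $d$, at least $n$ share the same $l$. Thus $\max_l\theta_n(g_lx)\geq\theta_{nL}(x)-C\delta L^{-1/2}-e^C\delta^2$. Letting $n\to\infty$ proves \eqref{step}.

Now suppose $\theta(x)>1/2$, and choose $L,N\geq2$ with
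\[
CL^{-1/2}+3e^C/N<\theta(x)-1/2.
\]
Take $d_i\geq0$, indexed by a set $I_0$ of size $L^N$, with $\sum d_i\leq x/2$ and $\|d_i\|>1/4$. Put $x_0=x$. For $k=1,\dots,N$, divide $I_{k-1}$ into $L$ equal parts and use \eqref{step}, with $\delta=1/N$, to select a part $I_k$ and define
\[
x_k=x_{k-1}-\frac1N\sum_{i\in I_k}d_i.
\]
This is permitted because $x_{k-1}\geq x/2$. We obtain $x_N\in\Omega$ with $\theta(x_N)>1/2$ and $x-x_N\geq d_i$, where $I_N=\{i\}$.

If $\theta(u)=1$, repeating this construction produces $y_n\geq0$ with $\|y_n\|>1/4$ and all partial sums at most $u$. The series $\sum y_n$ is weakly unconditionally Cauchy and diverges. By the theorem of Bessaga and Pe\l czy\'nski \cite{bp}, $V$ then contains $c_0$. Hence $\theta(u)<1$, while $\theta_1(u)=1$.
\end{proof}

We call $r$ the \emph{rank}. A \emph{model} is a triple $(W,u,\h)$ isomorphic to an ultrapower $(V^U,u,\g^U)$, where $V^U$ is ordered by the classes of positive families. We refer to \cite{he} for ultraproducts. The algebra $L(V)^U$ embeds isometrically in $L(W)$, and $\h$ is a closed Lie algebra of derivations of $W$ with $\h u=W$. By Lemma \ref{trans}, $(W,x,\h)$ is isomorphic to $(W,u,\h)$ for every interior point $x$. Since an iterated ultrapower is an ultrapower, every ultraproduct of triples $(W,x_n,\h)$ is again a model.

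The numbers $\theta_n(u)$ are the same in all models. Consequently, for an interior point $x$ and positive $d_0,\dots,d_r$ with $\sum d_a\leq x$,
\begin{equation}\label{gap}
\min_a\|d_a\|_x\leq\theta_{r+1}(u)<1.
\end{equation}
Fix $\varepsilon_0\in(0,1)$ with $(1+\varepsilon_0)\theta_{r+1}(u)<1$. Taking $x=\sum d_a+\delta u$ and letting $\delta\downarrow0$, we see that \emph{no model has positive vectors $d_a$ and positive functionals $\sigma_a$, $0\leq a\leq r$, with}
\begin{equation}\label{forbid}
\sigma_a(d_a)>0,\qquad\sum_{b\neq a}\sigma_a(d_b)\leq\varepsilon_0\,\sigma_a(d_a)\quad\text{for all }a.
\end{equation}

Let $Y$ be a derivation. If $d\geq0$ and $Y^kd\neq0=Y^{k+1}d$, then letting $s\to\pm\infty$ in $e^{sY}d\geq0$ shows that $k$ is even and $Y^kd\geq0$. Likewise, the last nonzero power of a nilpotent derivation is a positive operator.

\begin{lemma}\label{nil}
There is $k_0$ such that $Y^{k_0+1}=0$ for every nilpotent derivation $Y$ of every model.
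\end{lemma}
\begin{proof}
Let $Y^k\neq0=Y^{k+1}$, and take a state $\sigma$ with $\kappa=\sigma(Y^ku)/k!>0$. Fix distinct angles $\alpha_0,\dots,\alpha_r\in(0,\pi/2)$ and put
\[
\sigma_a=(\cos\alpha_a)^k\,\sigma\circ e^{R\tan\alpha_a\,Y},\qquad d_b=(\sin\alpha_b)^k\,e^{R\cot\alpha_b\,Y}u.
\]
Then $\sigma_a(d_b)/(\kappa R^k)\to\cos^k(\alpha_a-\alpha_b)$ as $R\to\infty$. For large $k$, this contradicts the impossibility of \eqref{forbid}.
\end{proof}

\section{Frames}

A \emph{frame} in a model consists of positive vectors $c_1,\dots,c_r$ with sum $u$, together with states $\rho_1,\dots,\rho_r$ satisfying $\rho_i(c_j)=\delta_{ij}$. Some model has a frame. Indeed, the supremum $\theta_r(u)=1$ is attained in an ultrapower, and we may add the remainder $u-\sum d_i$ to $d_1$ and choose norming states.

For $t\in\R^r$, put $x_t=\sum e^{t_i}c_i$ and $\|\cdot\|_t=\|\cdot\|_{x_t}$. The model with unit $x_t$ has the frame $(e^{t_i}c_i,e^{-t_i}\rho_i)$.

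\begin{lemma}\label{frame}
Let $M=\varepsilon_0^{-2}$. For every frame, the following hold.
\begin{itemize}
\item[(i)] $d\leq M\sum_i\rho_i(d)c_i$ for all $d\geq0$.
\item[(ii)] If $d\geq0$ and $\rho_l(d)=0$ for all $l\neq i$, then $d\in\R_+c_i$.
\item[(iii)] If $\sigma\geq0$ and $\sigma(c_l)=0$ for all $l\neq i$, then $\sigma\in\R_+\rho_i$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Suppose that $\|d\|=1$ and $\rho_i(d)\leq\varepsilon_0^2$ for all $i$. Adjoining $d/\varepsilon_0$ and a state norming $d$ to the frame gives \eqref{forbid}. Hence $\|d\|\leq M\max_i\rho_i(d)$ for all $d\geq0$. Apply this at $x_t$ with $e^{t_i}=\rho_i(d)+\delta$, and let $\delta\downarrow0$.

(ii) By (i), there are a largest $s$ and a smallest $s'$ with $sc_i\leq d\leq s'c_i$. Suppose $s<s'$. Put $a=d-sc_i$, $b=s'c_i-d$ and $x=a+b+\delta\sum_{l\neq i}c_l$. The extremality of $s'$ and $s$ gives $\|a\|_x\to1$ and $\|b\|_x\to1$ as $\delta\downarrow0$. Also $\|\delta c_l\|_x=1$ for $l\neq i$. This contradicts \eqref{gap}.

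(iii) Any member of the weak* compact convex set of states with $\sigma(c_i)=1$ can serve as $\rho_i$. By (i), any two members satisfy $\sigma\leq M\sigma'$. Taking $\sigma'$ extreme forces $\sigma=\sigma'$.
\end{proof}

For $Y\in\h$ and $k\geq1$, write $m_{ij}^k(Y)=\rho_i(Y^kc_j)$. If $i\neq j$, the function $\rho_i(e^{sY}c_j)$ is nonnegative and vanishes at $s=0$, so $m_{ij}^1(Y)=0$. Hence
\begin{equation}\label{diag}
\rho_i(Yc_i)=\rho_i(Yu).
\end{equation}
We also have
\begin{equation}\label{coef}
|m_{ij}^k(Y)|\,e^{t_j-t_i}\leq\|Y\|_t^k,\qquad\|Y^k\|\leq e^{2\max|t_i|}\,\|Y\|_t^k.
\end{equation}
The second inequality shows that $Y$ is nilpotent if, for some $t$, the norm $\|Y\|_{st}$ decays exponentially as $s\to+\infty$.

\begin{lemma}\label{norm}
There is a constant $M'$ such that every nilpotent $Y\in\h$ satisfies $N_t(Y)\leq\|Y\|_t\leq M'N_t(Y)$, where
\[
N_t(Y)=\max_{i,j,\ 1\leq k\leq k_0}\big(|m_{ij}^k(Y)|\,e^{t_j-t_i}\big)^{1/k}.
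\]
\end{lemma}
\begin{proof}
We may take $t=0$. For $|s|N_0(Y)\leq1$, Lemma \ref{frame} gives
\[
\|e^{sY}\|=\|e^{sY}u\|\leq M\max_i\rho_i(e^{sY}u)\leq3Mr.
\]
Since $e^{sY}$ is a polynomial in $s$ of degree at most $k_0$, Markov's inequality yields $\|Y\|\leq3Mrk_0^2N_0(Y)$. The other inequality is in \eqref{coef}.
\end{proof}

Given a sequence $(t^n)$ in $\R^r$, the ultraproduct of the triples $(W,x_{t^n},\h)$ over a free ultrafilter will be called a \emph{flat limit}. It is a model with an induced frame, and $Y=(Y_n)$ has $\|Y\|_t=\lim\|Y_n\|_{t^n+t}$.

An operator is \emph{diagonalisable} if the space is a finite direct sum of its real eigenspaces. We call $S\in\h$ \emph{adapted}, with \emph{values} $\mu_1,\dots,\mu_r$, if it is diagonalisable and $Sc_i=\mu_ic_i$. For $\mu\in\R^r$ and $\gamma\in\R$, we write $a_\gamma=\sum_{\mu_i=\gamma}c_i$.

\begin{lemma}\label{real}
Let $X\in\h$ and $\mu\in\R^r$ satisfy $Xa_\gamma=\gamma a_\gamma$ for all $\gamma$. Then there is an adapted $S\in\h$ with values $\mu_i$ which is a holomorphic function of $X$. It equals $X$ if $X$ is adapted.

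Moreover, if $W=V^U$ and $X=(X_n)$ with $X_n\in\g$, then $S=(S_n)$, where for almost all $n$ the operator $S_n$ belongs to $\g$, is a holomorphic function of $X_n$, and is diagonalisable with eigenvalues in a fixed finite set.
\end{lemma}
\begin{proof}
Let $\lambda$ be a boundary point of the spectrum of $\ad X$ on $\h_{\mathbb C}$, and suppose $\beta=\operatorname{Re}\lambda\neq0$. Then $\lambda$ is an approximate eigenvalue, so it is an eigenvalue in an ultrapower of the model. Let $Y\neq0$ be the real or imaginary part of an eigenvector there. Since $e^{sX}u=x_{s\mu}$, we have
\[
\|Y\|_{s\mu}=\|e^{-sX}Ye^{sX}\|=O(e^{-\beta s})\qquad(s\in\R).
\]
Thus $Y$ is nilpotent, and some $m_{ij}^k(Y)$ with $k\leq k_0$ is nonzero. Now \eqref{coef} forces $k\beta=\mu_i-\mu_j$. Every point of a compact plane set has the same real part as a boundary point. Therefore the spectrum of $\ad X$ lies on finitely many vertical lines.

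The map $(Y_\gamma)\mapsto\sum Y_\gamma a_\gamma$ from $\bigoplus_{\gamma\in\{\mu_i\}}\h_{\mathbb C}$ to $W_{\mathbb C}$ is onto and intertwines $\bigoplus(\ad X+\gamma)$ with $X$. Hence $X-\lambda$ is onto for $\lambda$ outside finitely many vertical lines. It is never onto at a boundary point of the spectrum. So the real parts of the spectrum of $X$ form a finite set $\Gamma$.

Choose $\delta>0$ such that distinct elements of $\Gamma-\Gamma$ are more than $4\delta$ apart. Let $f$ equal $\gamma$ on the strip $|\operatorname{Re}\lambda-\gamma|<\delta$, for $\gamma\in\Gamma$. Then $S=f(X)$ is real and diagonalisable, with eigenprojections $E_\gamma$. We have
\[
\|E_\gamma c_i\|\leq\|e^{-sX}E_\gamma\|\,\|e^{sX}c_i\|\leq\|e^{-sX}E_\gamma\|\,e^{s\mu_i}.
\]
If $\gamma\neq\mu_i$, the right side tends to $0$ as $s$ tends to one of $\pm\infty$. Thus $Sc_i=\mu_ic_i$.

It remains to treat $S_n$, which will also show $S\in\h$. The spectrum of $X$ has connected complement, so it is unchanged in the closed subalgebra $L(V_{\mathbb C})^U$. For almost all $n$, the spectrum of $X_n$ therefore lies in the strips, with uniformly bounded resolvents on fixed surrounding contours. Hence $S=(S_n)$ with $S_n=f(X_n)$.

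Let $E_\gamma^n$ be the eigenprojections of $S_n$. On $E_\gamma^nL(V_{\mathbb C})E_{\gamma'}^n$, the operator $\ad S_n$ is the scalar $\gamma-\gamma'$, and the spectrum of $\ad X_n$ has real parts within $2\delta$ of $\gamma-\gamma'$. So $\ad S_n=F(\ad X_n)$, where $F$ is locally constant near a finite union of disjoint rectangles. By Runge's theorem, $\ad S_n$ is a norm limit of polynomials in $\ad X_n$. It therefore preserves $\g$, and $S_n\in\g$ by Lemma \ref{normal}.
\end{proof}

\section{Diagonal derivations}

Let $S$ be adapted with values $\mu_i$. Lemma \ref{frame}(iii), applied to $\rho_ie^{sS}$, gives $\rho_iS=\mu_i\rho_i$. The norm $\|e^{sS}\|_t=\max_ie^{s\mu_i}$ does not depend on $t$, and $S$ is a linear combination of finitely many $e^{sS}$. Hence $S$ defines an adapted derivation in every flat limit.

Write $\h=\bigoplus\h_\beta$ for the eigenspace decomposition of $\ad S$. The elements of $\h_\beta$ are nilpotent when $\beta\neq0$. By Lemma \ref{frame}(i), the eigenvalue of a nonzero positive eigenvector of $S$ is one of the $\mu_i$. This gives the following rule.

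\begin{itemize}
\item[(R)] Let $d\geq0$, $Sd=\gamma d$ and $Y\in\h_\beta$ with $\beta\neq0$. If $Yd\neq0$, then $Y^kd$ is positive and nonzero for some even $k\geq2$, and $\gamma+k\beta\in\{\mu_1,\dots,\mu_r\}$.
\end{itemize}

We call $S$ \emph{generic} if the distinct numbers among the $\mu_i$ are linearly independent over $\mathbb Q$. The identity is generic. For generic $S$, rule (R) gives
\begin{equation}\label{nonres}
\h_{\mu_j-\mu_l}\,c_l=0\qquad\text{if }\mu_l\neq\mu_j.
\end{equation}
Comparing eigencomponents in an equation $Yu=c_j$, we deduce that
\begin{equation}\label{solve}
\text{for each $j$ there is $Z\in\h_0$ with $Zu=c_j$.}
\end{equation}

\begin{proposition}\label{split}
Some model has a frame and a generic adapted derivation with $r$ distinct values.
\end{proposition}
\begin{proof}
Choose a model, a frame and a generic adapted $S$ with as many distinct values as possible. Put $\z=\h_0$. Suppose that a level set $J$ of $i\mapsto\mu_i$ has at least two elements. It suffices to find $j\in J$ and $Z\in\z$ with
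\begin{equation}\label{goal}
Zu=Zc_j=c_j.
\end{equation}
For then Lemma \ref{real} applies to $S+\varepsilon Z$, with $\mu_j$ replaced by $\mu_j+\varepsilon$, and a suitable $\varepsilon$ gives a generic adapted derivation with more values.

\smallskip
\emph{Step 1. Arrows.} Let $\be_1,\dots,\be_r$ be the standard basis of $\R^r$. For $\beta\in\R^r$, put
\[
\z^\beta=\{Y\in\z:\ \sup_te^{\beta\cdot t}\|Y\|_t<\infty\}.
\]
Then $[\z^\beta,\z^{\beta'}]\subset\z^{\beta+\beta'}$. By \eqref{coef}, an element $Y\in\z^\beta$ has $m_{pq}^n(Y)=0$ unless $n\beta=\be_p-\be_q$.

If $\beta=0$, Lemma \ref{frame} applied to $e^{sY}c_l$ and $\rho_le^{sY}$ gives $Yc_l=\nu_lc_l$ and $\rho_lY=\nu_l\rho_l$ for some numbers $\nu_l$.

If $\beta\neq0$ and $Y\neq0$, then $Y$ is nilpotent. By Lemma \ref{norm}, $\beta=(\be_i-\be_j)/k$ for some $i\neq j$ and $k\geq1$, and $m_{ij}^k(Y)$ is the only nonzero coefficient. We call $Y$ an \emph{arrow from $j$ to $i$}. Lemma \ref{frame}, applied to $e^{sY}c_l$, to $\rho_le^{sY}$ and to the last nonzero power of $Y$, gives
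\begin{equation}\label{arrow}
\begin{gathered}
Yc_l=0\quad(l\neq j),\qquad\rho_lY=0\quad(l\neq i),\\
Y^k=\kappa\,c_i\otimes\rho_j\quad(\kappa>0),\qquad Y^{k+1}=0.
\end{gathered}
\end{equation}
Here $c\otimes\rho$ is the operator $v\mapsto\rho(v)c$. Since $Y$ commutes with $S$, we have $\mu_i=\mu_j$.

By Lemma \ref{norm}, $e^{\beta\cdot t}\|Y\|_t$ is also bounded away from $0$. Hence an arrow, suitably rescaled, gives an arrow in every flat limit. Keeping $\mu$ fixed, we choose our data so that the number of ordered pairs joined by an arrow is maximal. Iterated flat limits then create no new pairs.

\smallskip
\emph{Step 2. If no arrow starts at $j$, then $\z c_j\subset\R c_j$.} Suppose $Y\in\z$ and $Yc_j\notin\R c_j$. By Lemma \ref{frame}(ii), some $m_{ij}^k(Y)$ with $i\neq j$ is nonzero. By \eqref{coef}, the function $e^{-s/2k}\|Y\|_{s\be_j}$ tends to infinity. Let $s_n$ maximise it on $[0,n]$, so that $s_n\to\infty$. In the flat limit along $(s_n\be_j)$, the element $Y'=(Y/\|Y\|_{s_n\be_j})$ commutes with $S$ and satisfies
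\[
\|Y'\|=1,\qquad\|Y'\|_{-s\be_j}\leq e^{-s/2k}\quad(s\geq0).
\]
Thus $Y'$ is nilpotent, and $m_{pq}^h(Y')=0$ unless $q=j\neq p$.

Choose $t$ at which the finitely many linear forms $(t_j-t_p)/h$ with $m_{pj}^h(Y')\neq0$ take distinct values. Let $(t_j-t_p)/h$ be the largest. By Lemma \ref{norm}, in the flat limit along $(nt)$, the unit element $(Y'/\|Y'\|_{nt})$ belongs to $\z^{(\be_p-\be_j)/h}$. It is an arrow starting at $j$, contrary to maximality.

\smallskip
If no arrow starts at some $j\in J$, then \eqref{solve}, Step 2 and \eqref{diag} give \eqref{goal}. We may therefore assume that there is a cycle of arrows in $J$.

\smallskip
\emph{Step 3. There are $i\neq j$ in $J$ and $D\in\z$ with $Dc_l=\nu_lc_l$ for all $l$, where $\nu_i\neq\nu_j$ and $\nu_l=0$ for $l\neq i,j$.} Let $Y$ be an arrow from $j$ to $i$, and $Y'$ an arrow from $i$ to $l\neq j$. By \eqref{arrow}, their last nonzero powers do not commute, so $[Y',Y]\neq0$. The exponent $\beta$ of this commutator has a negative $j$-th and a positive $l$-th coordinate, so it is an arrow from $j$ to $l$. A shortest cycle thus consists of two arrows, $Y$ from $j$ to $i$ and $Y'$ from $i$ to $j$. Let $Y^k$ and $Y'^{k'}$ be their last nonzero powers.

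For $q\in\R$, let $\mathfrak l_q$ consist of the elements of $\z^{q(\be_i-\be_j)}$ that annihilate $c_l$ for all $l\neq i,j$. Then $[\mathfrak l_q,\mathfrak l_{q'}]\subset\mathfrak l_{q+q'}$. Put $T=c_j\otimes\rho_i$. By \eqref{arrow}, $T$ commutes with $\mathfrak l_q$ for $q<0$. For $D\in\mathfrak l_0$, we have $[D,T]=(\nu_j-\nu_i)T$.

If the claim fails, then $T$ commutes with $\mathfrak l_0$ as well. It follows that every product $\ad Z_1\cdots\ad Z_n$, with $n\geq1$, $Z_a\in\mathfrak l_{q_a}$ and $\sum q_a=0$, annihilates $T$. Indeed, some $q_a$ is nonpositive; move that factor to the right and use induction on $n$ for the commutator terms. However,
\[
(\ad Y)^{2k}T=\binom{2k}{k}Y^kTY^k
\]
is a nonzero multiple of $c_i\otimes\rho_j$. In the same way, $(\ad Y')^{2k'}(\ad Y)^{2k}T$ is a nonzero multiple of $T$. This is a contradiction.

\smallskip
\emph{Step 4. Conclusion.} We may assume $\nu_i\neq0$. Lemma \ref{real}, applied to $D$, gives an adapted $S'$ with values $\nu_l$ that commutes with $S$. Take $Z\in\z$ with $Zu=c_i$, and let $Z_\beta\in\z$ be its components under $\ad S'$. We show that $Z_0u=Z_0c_i=c_i$, which is \eqref{goal} for the index $i$.

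The vector $e^{sZ_0}c_i$ is a positive eigenvector of $S'$ with eigenvalue $\nu_i$. By Lemma \ref{frame}(ii) and \eqref{diag}, we get $Z_0c_i=\rho_i(Zu)c_i=c_i$. Similarly, $Z_0c_j=0$ if $\nu_j\neq0$. It remains to show that $w=Z_0b$ vanishes, where $b=\sum_{\nu_l=0}c_l$. The component of $Zu=c_i$ in $\ker S'$ reads
\[
w+Z_{-\nu_i}c_i+Z_{-\nu_j}c_j=0,
\]
the last term being omitted if $\nu_j=0$.

Suppose $Z_{-\nu_i}c_i\neq0$. Rule (R) for $S'$ gives $\nu_j=(1-n)\nu_i$ with $n\geq2$ even. By (R) again, $Z_{-\nu_i}$ annihilates $c_j$. It also annihilates every positive vector of $\ker S'$, because no nonzero even multiple of $\nu_i$ is a value of $S'$. In particular it annihilates $e^{sZ_0}b$, and hence $w$. The same holds with $i$ and $j$ interchanged.

Let $A$ be the sum of those of $Z_{-\nu_i},Z_{-\nu_j}$ that contribute a nonzero term above. Then $A(c_i+c_j)=-w$ and $Aw=0$. Thus $e^{sA}(c_i+c_j)=c_i+c_j-sw$ is positive for all real $s$, and $w=0$.
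\end{proof}

\begin{proposition}\label{descent}
After a change of order-unit, $V$ itself has a frame and a generic adapted $S\in\g$ with $r$ distinct values.
\end{proposition}
\begin{proof}
Take $W=V^U$ and $S$ from Proposition \ref{split}. By Lemma \ref{real}, $S=(S_n)$ with $S_n\in\g$ diagonalisable and eigenvalues in a fixed finite set. By \eqref{nonres} and Lemma \ref{frame}(ii), the $\mu_i$-eigenspace of $S$ is $\h_0c_i=\R c_i$. Its eigenprojection is therefore $c_i\otimes\rho_i$. The corresponding eigenprojections $E_i^n$ of $S_n$ represent it, so they have rank one for almost all $n$.

We claim that they are positive. Take $Z\in\h_0$ with $Zu=c_i$, so that $Zc_l=\delta_{il}c_i$. Represent $Z$ by $Z_n\in\g$ commuting with $S_n$, by taking the components of any representatives in $\ker\ad S_n$. Apply Lemma \ref{real} to $(S_n+RZ_n)$, with $R$ large and outside a countable set. We obtain a generic adapted $S'=(S_n')$ with distinct values, where $S_n'$ commutes with $S_n$. Its largest eigenvalue is $\gamma=\mu_i+R$, and the associated eigenprojection is again $c_i\otimes\rho_i$.

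For almost all $n$, the largest eigenvalue of $S_n'$ is also $\gamma$, and its eigenprojection $\lim_{s\to\infty}e^{s(S_n'-\gamma)}$ is positive. This projection commutes with $E_i^n$ and lies at distance less than $1$ from it. The two are therefore equal, which proves the claim.

Now fix $n$ such that every $E_i^n$ is positive of rank one and $u'=\sum_iE_i^nu$ lies in $\Omega$. The vectors $E_i^nu$ and the functionals defined by the $E_i^n$ form a frame at $u'$, to which $S_n$ is adapted.
\end{proof}

\section{Vinberg cones}

\begin{theorem}\label{main}
Let $V\neq0$ be a complete order-unit space which contains no isomorphic copy of $c_0$, and let $\Omega$ be its open cone. Then $\Omega$ is Lie homogeneous if, and only if, there is a continuous linear isomorphism $V\to\V$ carrying $\Omega$ onto a Vinberg cone $\Omega_\V$.
\end{theorem}

\begin{proof}
Conditions (V1)--(V3) show that, for $T\in\mathcal T$, the map $x\mapsto Tx+xT^*$ preserves $\V$. Its exponential is $x\mapsto e^Txe^{T^*}$, so it is a derivation. It sends $I$ to $T+T^*$. Hence $\Omega_\V$ is Lie homogeneous.

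Conversely, let $\Omega$ be Lie homogeneous and take the frame and $S$ from Proposition \ref{descent}. Write $V=\bigoplus V_\gamma$ and $\g=\bigoplus\g_\beta$ for the eigenspaces of $S$ and $\ad S$. Then $V_\gamma=\sum_j\g_{\gamma-\mu_j}c_j$ and $V_{\mu_j}=\R c_j$.

\smallskip
\emph{The roots.} Let $0\neq Y\in\g_\beta$ with $\beta\neq0$. The last nonzero power of $Y$ is positive, so $Yu\neq0$, and $Yc_j\neq0$ for some $j$. By (R), $\beta=(\mu_i-\mu_j)/k$ with $k$ even, and $Y^kc_j$ is a positive multiple of $c_i$. The independence of the $\mu_l$ shows that $\beta$ determines $i,j,k$. In particular, $Yc_l=0$ for $l\neq j$. Every eigenvalue of $S$ is thus some $\mu_j$, or $\mu_j+(\mu_i-\mu_j)/k$ with $k$ even.

If $k\geq6$, the nonzero vector $Y^{k/2-1}c_j$ has eigenvalue $\mu_j+q(\mu_i-\mu_j)$ with $1/3\leq q<1/2$. This is not of the stated form. Hence $k=2$ or $k=4$.

For $i\neq j$, put $\g_{ij}=\g_{(\mu_i-\mu_j)/2}$ and
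\[
V_{ij}=V_{(\mu_i+\mu_j)/2}=\g_{ij}c_j+\g_{ji}c_i.
\]
We claim that
\begin{equation}\label{onto}
\g_{ij}\neq0\quad\Longrightarrow\quad V_{ij}=\g_{ij}c_j.
\end{equation}
Let $0\neq Y\in\g_{ij}$ and $Z\in\g_{ji}$. Write $Y^2c_j=\kappa c_i$, with $\kappa>0$, and $ZYc_j=\kappa'c_j$. Then $[Y,[Y,Z]]c_j=\kappa Zc_i-2\kappa'Yc_j$. So $Zc_i\in\g_{ij}c_j$, as required.

Next we exclude $k=4$. Suppose $0\neq Y\in\g_{(\mu_i-\mu_j)/4}$. If $\g_{ij}=0$, then $Y^2c_j=Zc_i$ for some nonzero $Z\in\g_{ji}$, and $[Y,Z]c_i=Y^3c_j\neq0$. In that case, replace $Y$ by $[Y,Z]$ and interchange $i$ and $j$. We may thus assume $\g_{ij}\neq0$. By \eqref{onto}, $Y^2c_j=Zc_j$ for some $Z\in\g_{ij}$. Since $\frac34(\mu_i-\mu_j)$ is not a root, $Y$ and $Z$ commute. Therefore
\[
0\leq\rho_i(e^{Y-Z/2}c_j)=\rho_i(e^{Y-Y^2/2}c_j)=\Big(\frac1{24}-\frac14+\frac18\Big)\rho_i(Y^4c_j)<0,
\]
which is absurd.

It follows that $V=\bigoplus_i\R c_i\oplus\bigoplus_{i<j}V_{ij}$, and that
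\begin{equation}\label{comm}
[\g_{ij},\g_{kl}]=0\qquad\text{unless $j=k$ or $i=l$.}
\end{equation}
If $i,j,k$ are distinct and $Y\in\g_{ij}$, $Z\in\g_{jk}$ are nonzero, then $Y^2Z^2c_k\neq0=Z^2Y^2c_k$. Hence $0\neq[Y,Z]\in\g_{ik}$. The relation ``$i=j$ or $\g_{ij}\neq0$'' is therefore a preorder. Renumber the frame so that $i<j$ whenever $\g_{ij}\neq0=\g_{ji}$. By \eqref{onto}, the map $Y\mapsto Yc_j$ is then an isomorphism of $\g_{ij}$ onto $V_{ij}$ for all $i<j$.

\smallskip
\emph{The Hilbert spaces.} For $i<j$ and $Y,Z\in\g_{ij}$, define $\langle Y,Z\rangle$ by
\[
YZc_j=2\langle Y,Z\rangle c_i.
\]
This form is symmetric by \eqref{comm} and positive definite by (R). By Lemma \ref{norm}, its norm $|\cdot|$ is equivalent to the operator norm, so $\g_{ij}$ is a Hilbert space.

Put $\mathfrak n_{ij}=\g_{ij}$ for $i<j$ and $\mathfrak n_{ii}=\R I$ with $|I|=1$. Let $H_j=\bigoplus_{m\leq j}\mathfrak n_{mj}$. For $Y\in\g_{ij}$, $i<j$, define $R_Y:H_i\to H_j$ by
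\[
R_YI=Y,\qquad R_YA=[A,Y]\quad(A\in\mathfrak n_{mi},\ m<i).
\]
In both cases $(R_YA)c_j=AYc_j$.

For $m<i$, the element $[A,Y]$ commutes with $A$ and $Y$, and $Ac_j=0$. Hence $A^2Y^2c_j=2[A,Y]^2c_j$, which says that $|R_YA|=|Y||A|$. Thus
\begin{equation}\label{r3}
R_Y^*R_Y=|Y|^2I.
\end{equation}
The Jacobi identity and \eqref{comm} give
\begin{equation}\label{r1}
R_ZR_Y=R_{[Y,Z]}\qquad(Y\in\g_{ij},\ Z\in\g_{jk},\ i<j<k).
\end{equation}
Now let $Y\in\g_{ik}$ and $Z\in\g_{jk}$ with $i<j<k$. Write $YZc_k=Bc_j$ with $B\in\g_{ij}$. For $m\leq i$, $A\in\mathfrak n_{mi}$ and $A'\in\mathfrak n_{mj}$, repeated use of \eqref{comm} yields
\begin{align*}
2\langle R_YA,R_ZA'\rangle c_m&=(R_ZA')AYc_k=AYA'Zc_k\\
&=A'ABc_j=2\langle R_BA,A'\rangle c_m.
\end{align*}
Summands with different first indices are orthogonal, so
\begin{equation}\label{r2}
R_Z^*R_Y=R_B.
\end{equation}
Put $\widehat Y=R_Y^*$ and $\V_{ij}=\{\widehat Y:Y\in\g_{ij}\}$. These spaces are closed by \eqref{r3}. Equations \eqref{r1}, \eqref{r2} and \eqref{r3} give (V1), (V2) and (V3), respectively.

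\smallskip
\emph{The isomorphism.} Define a continuous linear isomorphism $\Phi:V\to\V$ by
\[
\Phi(c_i)=P_i,\qquad\Phi(Yc_j)=\widehat Y+\widehat Y^*\quad(Y\in\g_{ij},\ i<j).
\]
Let $S_i$ act on $V_\gamma$ as the coefficient of $\mu_i$ in $\gamma$. Then $\ad S_i$ is scalar on each $\g_\beta$, so $S_i\in\g$ by Lemma \ref{normal}. Put $\widehat S_i=P_i/2$ and $\mathfrak s=\bigoplus_i\R S_i\oplus\bigoplus_{i<j}\g_{ij}$. We claim that
\begin{equation}\label{inter}
\Phi(Xv)=\widehat X\Phi(v)+\Phi(v)\widehat X^*\qquad(X\in\mathfrak s,\ v\in V).
\end{equation}
This is clear if $X=S_i$ or $v=c_l$. Let $X\in\g_{ij}$ and $v=Zc_l$ with $Z\in\g_{kl}$, where $i<j$ and $k<l$. If $j\notin\{k,l\}$, both sides vanish. If $j=k$, then $Xv=[X,Z]c_l$ and \eqref{r1} applies. If $j=l$, both sides are symmetric in $X$ and $Z$, and we use \eqref{r2} for $i\neq k$ and the polarised form of \eqref{r3} for $i=k$.

Finally, $\mathfrak su=V$ and $\Phi(u)=I$. By Lemma \ref{trans}, $\Omega$ and $\Omega_\V$ are the orbits of $u$ and $I$ under the groups generated by $\exp\mathfrak s$ and $\exp\mathcal T$. Hence \eqref{inter} gives $\Phi(\Omega)=\Omega_\V$.
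\end{proof}

\begin{corollary}\label{cor}
Let $\Omega$ be the open cone of a complete order-unit space $V$ not containing $c_0$, for instance a reflexive one. If $\Omega$ is Lie homogeneous, then:
\begin{itemize}
\item[(i)] $V$ is isomorphic to a Hilbert space;
\item[(ii)] a solvable Hilbert Lie group of automorphisms acts simply transitively on $\Omega$;
\item[(iii)] if $\Omega$ is strictly convex and $\dim V\geq3$, then $\Omega$ is a Lorentz cone, that is, the cone of a spin factor.
\end{itemize}
\end{corollary}
\begin{proof}
We may take $\Omega=\Omega_\V$, and (i) follows. The elements of $\mathcal T$ with positive diagonal form a solvable group, generated by $\exp\mathcal T$, which is transitive. If such an element satisfies $TT^*=I$, then $T^*=T^{-1}$ is upper triangular, so $T=I$. This proves (ii). If $r\geq3$, the boundary contains the two dimensional cone spanned by $P_1$ and $P_2$. If $r=2$, then $\Omega$ is given by $x_1,x_2>0$ and $x_1x_2>\|A\|^2$, with $A\in\V_{12}$. This proves (iii).
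\end{proof}

The finite dimensional case of (iii) is proved in \cite{il}.

\section{Symmetric cones}

In this last section we assume only that the group $G=G(\Omega)$ is transitive. Let $\Omega$ be a symmetric cone, that is, a homogeneous self-dual open cone in a Hilbert space $V$ with norm $|\cdot|$. We use two elementary facts from \cite[Section 2]{chu}: the order-unit norms are equivalent to $|\cdot|$, and $G$ is closed under adjoints. The proof below constructs a substitute for Vinberg's $*$-map without using an invariant measure. Its separation argument was suggested by the equivariant extension of Lipschitz maps in \cite{gk}.

\begin{theorem}\label{sym}
Every symmetric cone in a Hilbert space is Lie homogeneous. More precisely, there is $\omega\in\Omega$, fixed by all orthogonal automorphisms, such that every $v\in V$ equals $X\omega$ for some self-adjoint $X\in\g$.
\end{theorem}
\begin{proof}
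Fix $u\in\Omega$ with $|u|=1$ and put $\tau_0=\langle\cdot,u\rangle$. By self-duality, there is $\alpha>0$ with $\tau_0(a)\geq\alpha\|a\|$ for $a\geq0$. Hence $\tau_0(ga)\tau_0(g^{-1}u)\geq\alpha^2\|a\|$ for $g\in G$. Let $\mathcal S$ be the set of finite convex combinations $\sum p_gg$ with $p_g=p_{g^{-1}}$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
\tau_0(Ta)\,\tau_0(Tu)\geq\alpha^2\|a\|\qquad(a\geq0)
\end{equation}
for all $T$ in the strong operator closure of $\mathcal S$.

The stabiliser $K$ of $u$ is a bounded group. By the ergodic theorem of Alaoglu and Birkhoff \cite{ab}, there is a projection $\Pi$ with $\Pi k=k\Pi=\Pi$ for $k\in K$, which is a strong limit of convex combinations $B=\sum p_kk$. The operators $B'=(\sum p_kk^{-1})B$ lie in $\mathcal S$ and also converge strongly to $\Pi$. For $A\in\mathcal S$ we have $(B'AB')^n\in\mathcal S$, so \eqref{cs} holds for every power of $T=\Pi A\Pi$.

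Put $v=Tu-u=\Pi Au-u$, and suppose $v\leq\eta u$ with $\eta>0$. Let $a=\eta u-v\geq0$. Then $T^ju\leq(1+\eta)^ju$, and by telescoping,
\[
\sum_{j<n}(1+\eta)^{-j}T^ja\leq(1+\eta)u.
\]
Applying $\tau_0$ and \eqref{cs} gives $\alpha^2\|a\|\sum_{j\geq0}(1+\eta)^{-2j}\leq1+\eta$. Hence $\alpha^2\|a\|\leq2\eta$. With $\lambda=\alpha^2/2$, we have shown that
\[
v\leq\eta u,\ \eta>0\quad\Longrightarrow\quad\lambda\tau_0(v)\geq-\eta.
\]
It follows that $v+\lambda\tau_0(v)u\notin-\Omega$. Otherwise $\tau_0(v)<0$, and $v\leq\eta u$ for some $0<\eta<-\lambda\tau_0(v)$.

As $A$ varies, the vectors $v+\lambda\tau_0(v)u$ form a convex set. By the Hahn--Banach theorem, some state $\sigma$ is nonnegative on it. Define the state
\[
\tau=(1+\lambda)^{-1}(\sigma+\lambda\tau_0)\circ\Pi.
\]
It is $K$-invariant and satisfies $\tau(gu)+\tau(g^{-1}u)\geq2$ for all $g\in G$. Moreover, $\tau(a)\geq\alpha'\|a\|$ for $a\geq0$, where $\alpha'=\lambda\alpha/(1+\lambda)$. Write $\tau=\langle\cdot,y_0\rangle$, so that $y_0\in\Omega$, and define
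\[
\phi:\Omega\to\Omega,\qquad\phi(gu)=(g^*)^{-1}y_0.
\]
For $x,y\in\Omega$ and $g\in G$, we have $\phi(gx)=(g^*)^{-1}\phi(x)$ and
\[
\langle x,\phi(x)\rangle=1,\qquad\langle u,\phi(x)\rangle\geq\alpha'\|u\|_x,\qquad\langle x-y,\phi(x)-\phi(y)\rangle\leq0.
\]
Thus $-\phi$ is monotone. A monotone operator on a Hilbert space is norm continuous on a dense subset of the interior of its domain \cite[Theorem 2.30]{ph}. By equivariance, $\phi$ is continuous everywhere.

We check that $-\phi$ is maximal monotone. Suppose $\langle z-x,w-\phi(x)\rangle\leq0$ for all $x\in\Omega$. If $z\in\Omega$, continuity gives $w=\phi(z)$. If $z\notin\Omega$, let $x_s=u+s(z-u)$ reach the boundary at $s_0\leq1$. For $0\leq s<s_0$,
\[
1=\langle x_s,\phi(x_s)\rangle\geq\alpha'\|u\|_{x_s}+s\langle z-u,w\rangle.
\]
This is impossible, since $\|u\|_{x_s}\to\infty$ as $s\uparrow s_0$.

By Minty's theorem \cite{mi}, $x\mapsto x-\phi(x)$ is a bijection of $\Omega$ onto $V$ with nonexpansive inverse. Let $\omega$ be the unique fixed point of $\phi$. Orthogonal automorphisms commute with $\phi$, so they fix $\omega$.

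Given $v\in V$ and small $s>0$, solve $x-\phi(x)=sv$. Then $x$ and $y=\phi(x)$ are within $2s|v|$ of $\omega$. Write $x=g\omega$. The positive definite automorphism $A_s=gg^*$ satisfies $A_sy=x=y+sv$. Hence
\[
(1-\kappa s)y\leq A_sy\leq(1+\kappa s)y
\]
with $\kappa$ independent of $s$. This bounds the spectral radii of $A_s$ and $A_s^{-1}$, so $A_s$ has spectrum in $[1-\kappa s,1+\kappa s]$. The self-adjoint operators $X_s=(A_s-I)/s$ are therefore uniformly bounded, and $X_s\omega\to v$.

Let $X$ be a weak operator cluster point of $X_s$ as $s\downarrow0$, so that $X\omega=v$. If $a,b\geq0$ are orthogonal, then the positivity of $A_s$ and of $A_s^{-1}=I-sX_s+O(s^2)$ gives $\langle Xa,b\rangle=0$. For a self-dual cone, this condition characterises the derivations \cite[Lemma 5.3]{con}. Thus $X\in\g$.
\end{proof}

These are the two properties of $\omega$ from which the Jordan product is constructed in \cite[Section 3]{chu}. We end with a cone showing that self-duality cannot be dropped from Theorem \ref{sym}. The use of uncountable multiplicity is borrowed from the transitive nonseparable $L^p$-spaces (see \cite{ro}).

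\begin{example}\label{ex}
For $a>0$ and $b\in\R$, let $\psi_{a,b}$ be determined by
\[
\psi_{a,b}(0)=\psi_{a,b}'(0)=0,\qquad\psi_{a,b}''(s)=2+\sin(as+b).
\]
Let $\Lambda$ be an index set with a map $i\mapsto(a_i,b_i)$ taking each value continuum many times. On $\ell^2(\Lambda)$, the function $f(y)=\sum_i\psi_{a_i,b_i}(y_i)$ is strictly convex and satisfies $|y|^2\leq2f(y)\leq3|y|^2$. Define
\[
\Omega=\{(s,t,y)\in\R^2\oplus\ell^2(\Lambda):\ s>0,\ t>sf(y/s)\}.
\]
This strictly convex open cone lies between two Lorentz cones, so its order-unit norms are equivalent to the Hilbert norm.

Let $w\in\ell^2(\Lambda)$. Up to an affine function, translation by $w_i$ turns $\psi_{a_i,b_i}$ into $\psi_{a_i,b_i+a_iw_i}$. Since $w$ has countable support, each pair of parameters still occurs continuum many times. Hence there are a permutation $Q$ of the coordinates and a continuous linear functional $\ell$ with
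\[
f(w+Qy)=f(w)+\ell(y)+f(y).
\]
Similarly, $\psi_{a,b}(\lambda s)=\lambda^2\psi_{\lambda a,b}(s)$ for $\lambda>0$, so $f(\lambda Q'y)=\lambda^2f(y)$ for some permutation $Q'$. The maps
\[
(s,t,y)\mapsto(s,\ t+sf(w)+\ell(y),\ sw+Qy),\qquad(s,t,y)\mapsto(s,\ \lambda^2t,\ \lambda Q'y)
\]
are therefore automorphisms of $\Omega$. Together with the positive scalars, they carry $(1,1,0)$ to every point of $\Omega$. Thus $\Omega$ is homogeneous.

The section of $\Omega$ obtained by taking $s=1$ and letting $t$ and one coordinate of $y$ vary is bounded by the graph of some $\psi_{a,b}$, which is not a conic. So $\Omega$ is not a Lorentz cone. By Corollary \ref{cor}(iii), it is not Lie homogeneous.
\end{example}

We do not know whether such an example exists in a separable Hilbert space.

\end{document}
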